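\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{All partially synchronous states of a network in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of $N$ identical units can have $2^{\Theta(N\log N)}$ patterns of partial synchronization. We prove that, for every undirected network with arbitrary weights, these patterns are the paths of a diagram that can be built in time $2^{O(N)}$. They can then be counted and optimized within the same bound, and listed or sampled at polynomial cost per pattern. The bound is optimal up to the constant in the exponent. Deciding whether there is any such pattern is NP-complete, even for unweighted networks without symmetry, and takes time $2^{\Omega(N)}$ under the exponential time hypothesis.
\end{abstract}

\maketitle

Networks of identical units often split into clusters that move in unison. This partial synchronization (PaS) may follow a symmetry of the network, but it need not \cite{sgp,gst,ao}. Its study begins with finding the cluster patterns that the coupling allows. Ao, Zhu, Huang and Yang \cite{ao} gave a test for a single pattern and a pruning method for finding all patterns. The last stage of their method is an exhaustive search, and its cost was not bounded. Since $N$ nodes can be partitioned in $2^{\Theta(N\log N)}$ ways, one would like to know how much of this search can be avoided.

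Take the coupled maps
\begin{equation}
\mathbf{x}^i_{n+1}=\mathbf{f}(\mathbf{x}^i_n)+\varepsilon\Gamma\sum_{j\in V}C_{ij}\mathbf{f}(\mathbf{x}^j_n)
\label{map}
\end{equation}
on the nodes $V=\{1,\dots,N\}$, with $\varepsilon\Gamma\neq0$. In Ref.~\cite{ao}, $C$ comes from an undirected graph with adjacency matrix $A$ and degrees $k_i>0$:
\begin{equation}
C_{ij}=A_{ij}/k_i\quad(i\neq j),\qquad C_{ii}=-1 .
\label{norm}
\end{equation}
We allow any rational $C$ that is \emph{reversible}, meaning that rational numbers $\mu_i>0$ are given with
\begin{equation}
\mu_iC_{ij}=\mu_jC_{ji}.
\label{rev}
\end{equation}
This covers Eq.~(\ref{norm}), with $\mu_i=k_i$. It also covers every symmetric adjacency or Laplacian matrix, with weights of either sign.

For $X\subseteq V$, let
\begin{equation}
h_X(i)=\sum_{j\in X}C_{ij}
\end{equation}
be the input that node $i$ receives from $X$. A partition of $V$ into $K$ clusters is \emph{balanced} if $h_X$ is constant on $Y$ for all clusters $X$ and $Y$, including $X=Y$. When each cluster $X$ has a common state $\mathbf{y}_X$, the coupling term at node $i$ is $\varepsilon\Gamma\sum_Xh_X(i)\mathbf{f}(\mathbf{y}_X)$. Hence a pattern persists for every $\mathbf f$ exactly when it is balanced. This is the criterion of Ref.~\cite{ao}, known earlier for coupled cell networks \cite{sgp,gst} and as lumpability for Markov chains \cite{ks}. A \emph{PaS solution} is a balanced partition with $1<K<N$.

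The coarsest balanced refinement of a given partition can be found in polynomial time \cite{coarsest}. Finding all balanced partitions is harder. Kamei and Cock test every refinement of the coarsest one \cite{kc}. Other methods use eigenvectors \cite{ad}, merge symmetry clusters \cite{sorr}, or use constraint programming \cite{nss2}. The split-and-refine algorithm of Neuberger, Sieben and Swift \cite{nss} splits the clusters of each solution in two and refines the result, with up to $2^{N-1}$ trials per solution. All these methods produce the solutions one by one. In the complete graph every partition is balanced, so they need time $2^{\Omega(N\log N)}$ in the worst case. To our knowledge, no $2^{O(N)}$ bound was known even for counting the solutions. Such a bound is not automatic: for graph homomorphism, another problem about partitions with pairwise constraints, it would contradict the exponential time hypothesis (ETH) \cite{hom,eth}.

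On the side of hardness, the task is described as NP-complete in Refs.~\cite{nss,nss2}. Proofs are known for related questions: balanced partitions into pairs \cite{ahz}, Eulerian lumpings of directed multigraphs \cite{dr}, and aggregation of linear systems \cite{kresh}.

In this Letter we determine the worst-case cost of the problem, up to the constant in the exponent and assuming ETH. Below, $O^*$ hides a factor polynomial in the length of the input.

\textbf{R1.} \emph{For every reversible $C$, a deterministic algorithm builds in time $O^*(2^{20N})$ a directed acyclic graph whose arcs are labeled by subsets of $V$. Its maximal paths correspond one to one with the balanced partitions, and the labels along a path are the clusters.}

\textbf{R2.} \emph{For the coupling in Eq.~(\ref{norm}), it is NP-complete to decide whether a PaS solution exists, even for connected simple graphs with no nontrivial automorphism. Under ETH this cannot be decided in time $2^{o(N)}$.}

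The two results answer the following two questions.

\medskip
Question A: Can all the solutions be obtained at a cost far below their possible number?
\medskip

We remove the clusters one at a time, as in dynamic programming over subsets \cite{hk}. There are two obstacles. A cluster removed late imposes conditions on those removed earlier, which seems to force us to remember them all. A cluster removed early subdivides the remaining nodes, and there may be too many such subdivisions. We treat these in turn.

Call an ordered partition $(X_0,\dots,X_{K-1})$ \emph{forward balanced} if $h_{X_t}$ is constant on $X_u$ whenever $u\geq t$. This is weaker than balance. For the adjacency matrix of the chain $1$--$2$--$3$, the pair $(\{1,2\},\{3\})$ is forward balanced, but $h_{\{3\}}$ differs at nodes 1 and 2.

Write $\mu(X)=\sum_{i\in X}\mu_i$ and $U_t=X_t\cup\dots\cup X_{K-1}$. For nonempty $X\subseteq U\subseteq V$, define a length, possibly negative, by
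\begin{equation}
\ell(U,X)=\frac{\sum_{i\notin U}\mu_ih_X(i)^2-\sum_{i\in U\setminus X}\mu_ih_X(i)^2}{\mu(X)} .
\label{len}
\end{equation}

\textbf{L1.} \emph{A forward balanced partition has $\sum_t\ell(U_t,X_t)\geq0$, with equality if and only if it is balanced.}

To prove this, put $W_{tu}=\sum_{i\in X_t}\mu_ih_{X_u}(i)$. Equation~(\ref{rev}) gives $W_{tu}=W_{ut}$. Fix $t<u$. The function $h_{X_t}$ is constant on $X_u$, so its value there is $W_{tu}/\mu(X_u)$. The nodes of $X_u$ therefore contribute $-W_{tu}^2/[\mu(X_t)\mu(X_u)]$ to $\ell(U_t,X_t)$. The nodes of $X_t$ contribute $\sum_{i\in X_t}\mu_ih_{X_u}(i)^2/\mu(X_u)$ to $\ell(U_u,X_u)$. Adding these two terms for all pairs $t<u$, we obtain
\begin{equation}
\sum_t\ell(U_t,X_t)=\sum_{t<u}\sum_{i\in X_t}\frac{\mu_i}{\mu(X_u)}\Big[h_{X_u}(i)-\frac{W_{tu}}{\mu(X_t)}\Big]^2 .
\label{sos}
\end{equation}
The right side vanishes exactly when $h_{X_u}$ is constant on $X_t$ for all $t<u$. These are the missing conditions, so L1 is proved. In the chain above, the two lengths are $-1/2$ and $1$, and their positive sum detects the failure of balance.

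Since $\ell(U,X)$ does not depend on how $V\setminus U$ was partitioned, L1 removes the first obstacle. The second requires a good order of removal. As in Goldberg's nonfactorial isomorphism test \cite{goldberg}, the idea is to branch where the choices are few and to avoid paying repeatedly for independent parts. Here, however, the clusters have different sizes, and there is no second graph to compare with.

The \emph{leader} of a cluster is its smallest node. The \emph{skeleton} of a partition consists of its set $\mathcal L$ of leaders and the sizes $s_a$, $a\in\mathcal L$, of their clusters. A skeleton is a subset of $V$ together with a composition of $N$, so there are at most $4^N$ skeletons. We treat each one separately.

A \emph{state} is a pair $(U,Q)$, where $U\subseteq V$ and $Q$ is a partition of $U$. We call the parts of $Q$ \emph{blocks}, and write $Q(a)$ for the block containing $a$. The \emph{key} of a leader $a\in U$ is $s_a|Q(a)|$. A \emph{move} from $(U,Q)$ is made as follows.

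(i) Take the leader $a\in U$ with the least key, breaking ties by the smallest label.

(ii) Choose $X\subseteq Q(a)$ such that $|X|=s_a$, $\min X=a$, $X\cap\mathcal L=\{a\}$, and $h_X$ is constant on $X$.

(iii) Delete $X$, and split each remaining block according to the values of $h_X$.

The move has label $X$ and length $\ell(U,X)$. A \emph{complete path} is a sequence of moves from $(V,\{V\})$ to the empty state.

The labels of a complete path form a forward balanced partition with the given skeleton, since each label lies in a block on which all earlier inputs are constant. A partition arises from at most one path, because the state determines $a$, and $X$ must be the cluster of $a$. Every balanced partition with this skeleton does arise: as its clusters are removed, each block remains a union of clusters, so the required move is always allowed. By L1, complete paths have nonnegative length, and those of length zero correspond one to one with the balanced partitions having this skeleton.

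The main step is to show that these paths use few states.

\textbf{L2.} \emph{For each skeleton, one can list in time $O^*(3^N2^{15N})$ a set of at most $3^N2^{15N}$ states that contains every state on the path of every balanced partition with that skeleton.}

Fix such a path $(U_0,Q_0),\dots,(U_K,Q_K)$ and a time $T\leq K$. We shall show that $(U_T,Q_T)$ can be recovered from $O(N)$ bits.

Step $t$ removes a cluster $X_t$ with leader $a_t$. Its \emph{level} is the integer $\lambda_t\geq0$ determined by
\begin{equation}
4^{\lambda_t}\leq s_{a_t}|Q_t(a_t)|<4^{\lambda_t+1}.
\label{level}
\end{equation}
Put $\lambda_K=\infty$. For $t<K$, let $t^+$ be the first time after $t$ with $\lambda_{t^+}\geq\lambda_t$. The \emph{episode} of $t$ is $\{t,\dots,t^+-1\}$. If $t<u<t^+$, then $\lambda_u<\lambda_t\leq\lambda_{t^+}$, and so $u^+\leq t^+$. Thus any two episodes are nested or disjoint, and the episodes of different steps of the same level are disjoint.

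Call the episode of $t$ \emph{idle} if $t^+\leq T$ and no block of $Q_t$ contains two blocks of $Q_{t^+}$. In that case $Q_{t^+}$ is just the restriction of $Q_t$ to $U_{t^+}$. Call a step $t<T$ \emph{kept} if it belongs to no idle episode. The steps before $T$ divide into kept steps and maximal idle episodes. A kept step splits the blocks by $h_{X_t}$, while an idle episode only restricts them. Induction along this division gives the following fact.

$(\ast)$ If $t$ is kept or $t=T$, then $Q_t$ is the partition of $U_t$ by the values of the functions $h_{X_u}$ with $u<t$ kept.

Next we bound the number $n_\lambda$ of kept steps of level $\lambda$. For $B\subseteq V$, put
\begin{equation}
\omega(B)=\sum_{a\in\mathcal L\cap B}\min\{1,\,s_a^2/4^\lambda\}.
\end{equation}
Call a time $t$ \emph{high} if $\lambda_t\geq\lambda$. At a high time every key is at least $4^\lambda$, by rule (i). Every block $B$ then has $\omega(B)\geq1$. This is clear if one of its leaders has $s_a^2\geq4^\lambda$. Otherwise, using $s_a|B|\geq4^\lambda$ and the fact that $B$ is a union of clusters,
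\begin{equation}
\omega(B)=\sum_{a\in\mathcal L\cap B}\frac{s_a^2}{4^\lambda}\geq\sum_{a\in\mathcal L\cap B}\frac{s_a}{|B|}=1 .
\end{equation}
So the quantity
\begin{equation}
\Phi_t=\sum_{B\in Q_t}[\omega(B)-1]
\end{equation}
is nonnegative at high times.

Compare two high times $t<u$, and suppose that a block $B$ of $Q_t$ contains $r$ blocks of $Q_u$. Its contribution $\omega(B)-1\geq0$ is replaced by $0$ if $r=0$, and by at most $\omega(B)-r$ if $r\geq1$. Therefore $\Phi_u\leq\Phi_t$, and $\Phi_u\leq\Phi_t-1$ if some $r\geq2$.

Now let $t$ be a kept step of level $\lambda$. Both $t$ and $t^+$ are high, and the episode of $t$ is not idle. Either $\Phi$ drops by at least one from $t$ to $t^+$, or $t<T<t^+$. By disjointness, the latter happens for at most one step of level $\lambda$. If there is any step of this level, then $\Phi\leq\omega(V)-1$ at the first high time. It follows that $n_\lambda\leq\omega(V)$. Summing over the levels gives
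\begin{equation}
\sum_{t\ \mathrm{kept}}2^{\lambda_t}\leq\sum_{a\in\mathcal L}\sum_{\lambda\geq0}\min\Big\{2^\lambda,\frac{s_a^2}{2^\lambda}\Big\}\leq3N .
\label{budget}
\end{equation}
For the last inequality, write $s_a=2^Jy$ with $J$ an integer and $1\leq y<2$. The inner sum is at most $2^{J+1}+s_a^2/2^J=s_a(2/y+y)\leq3s_a$, and $\sum_as_a=N$.

We now generate the states, without knowing any balanced partition. Run through all pairs of disjoint sets $U,Z\subseteq V$, and all assignments of integers $\lambda(a)\geq0$ to the leaders in $Z$ with
\begin{equation}
\sum_{a\in\mathcal L\cap Z}2^{\lambda(a)}\leq3N .
\label{guess}
\end{equation}
There are $3^N$ pairs. For each pair there are at most $2^{3N}$ assignments, because the partial sums in Eq.~(\ref{guess}) form a subset of $\{1,\dots,3N\}$ that determines the assignment.

For each of these choices, set $R=Z$ and carry out the following search. While $R$ is nonempty, let $B(a)$ be the set of nodes of $R$ that agree with the leader $a\in R$ on $h_X$ for every set $X$ chosen so far. Take the smallest leader $a\in R$ with
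\begin{equation}
s_a|B(a)|<4^{\lambda(a)+1}.
\label{ready}
\end{equation}
Branch over all $X\subseteq B(a)$ with $|X|=s_a$ and $X\cap\mathcal L=\{a\}$, and delete $X$ from $R$. Abandon the branch if there is no such $a$ or $X$. When $R$ is empty, record the state formed by $U$ and its partition by the values of all the chosen $h_X$.

This search is small. For integers $b\geq s\geq1$ and $y=\sqrt{b/s}$, the inequality $1+2\ln y\leq2y/\sqrt e\leq y\ln4$ gives
\begin{equation}
\binom bs\leq\Big(\frac{eb}{s}\Big)^s=e^{s(1+2\ln y)}\leq4^{\sqrt{sb}} .
\end{equation}
By Eq.~(\ref{ready}), there are at most $2^{4\cdot2^{\lambda(a)}}$ choices at leader $a$. Each leader is used at most once on a branch, so by Eq.~(\ref{guess}) the search tree has at most $2^{12N}$ leaves. Its depth is at most $N$. This gives the size and time bounds in L2.

It remains to check that $(U_T,Q_T)$ is recorded. Take $U=U_T$, let $Z$ be the union of the clusters removed at kept steps, and put $\lambda(a_t)=\lambda_t$. This choice is allowed by Eq.~(\ref{budget}). Follow the branch that always selects the true cluster of the current leader. That cluster lies in $B(a)$, because the partition is balanced and all earlier selections are true clusters. (The search may take the clusters in a different order from the path.)

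A leader satisfying Eq.~(\ref{ready}) always exists on this branch. Indeed, let $t$ be the earliest kept step whose cluster is still in $R$. Then $R\subseteq U_t$, and the clusters of all earlier kept steps have been selected. By $(\ast)$, $B(a_t)\subseteq Q_t(a_t)$, so $a_t$ qualifies by Eq.~(\ref{level}). The branch therefore runs to the end, and by $(\ast)$ it records $(U_T,Q_T)$. This proves L2.

The diagram of R1 is now built as follows. For each skeleton, join the listed states by the moves between them. There are at most $2^N$ moves from each state, and each move makes $U$ smaller. Working upward in $|U|$, compute the least length $d(\sigma)$ of a path from each state $\sigma$ to the empty state, discarding states with no such path. Discard the skeleton unless the initial state has $d=0$. Otherwise retain only the moves $\sigma\to\sigma'$, with label $X$ and $\sigma=(U,Q)$, for which
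\begin{equation}
d(\sigma)=\ell(U,X)+d(\sigma'),
\end{equation}
and delete the states that can no longer be reached from the initial state.

There are no dead ends, and the surviving complete paths are exactly those of length zero. By L1 and L2 they correspond to all the balanced partitions with this skeleton. The diagram is the disjoint union of these graphs. Each $d(\sigma)$ is a sum of at most $N$ lengths, so exact arithmetic has polynomial cost. Up to a polynomial factor, the total work is at most
\begin{equation}
4^N\cdot3^N2^{15N}\cdot2^N<2^{20N},
\end{equation}
which proves R1.

The usual recursions on an acyclic graph now apply. Counting paths, skeleton by skeleton, gives the number of PaS solutions for every $K$ and every list of cluster sizes. A shortest path computation finds a PaS solution minimizing $\sum_Xw(X)$, for any cluster cost $w$ computable in polynomial time. Both take time $O^*(2^{20N})$. Once the diagram is stored in random-access memory, depth-first search lists the solutions without repetition and with polynomial delay. Binary search in the cumulative path counts draws a uniformly random solution in expected polynomial time.

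The proof also covers several coupling layers that satisfy Eq.~(\ref{rev}) with the same $\mu$. One lets $h_X$ be the vector of inputs from all layers and adds their lengths. Different node types are handled by an extra diagonal layer.

\medskip
Question B: Can the exponential cost be avoided, at least when the solutions are few?
\medskip

A proposed partition can be checked in polynomial time, so the problem in R2 is in NP. For hardness we use positive one-in-three satisfiability \cite{schaefer}. An instance has $n$ variables and $m$ clauses, each a set of three variables, and asks for an assignment with exactly one true variable in each clause.

Three-colorability reduces to it with linear size. For each vertex of a given graph, introduce a clause of three variables, one for each color. For each edge and each color, introduce a clause consisting of the variables of that color at the two ends and one new variable. Apply this to two disjoint copies of the graph. Then $m$ is even, $n\geq2$, the clauses are distinct, and each variable $i$ occurs in $o_i$ clauses with $1\leq o_i\leq m/2$.

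By Bertrand's postulate, choose a prime $p$ between $2n+m+4$ and twice that number. Put $q=p-n-m$, so that $q\geq n+4$. Build a graph $G$ on $2p$ nodes from three parts.

(a) There is a ring $w_0,\dots,w_{q-1}$, and each $w_i$ is joined to a node $u_i$ of its own.

(b) For $1\leq i\leq n$, two nodes $v_i$ and $v_i'$ are each joined to $w_i$, $u_i$ and $w_0$.

(c) For $1\leq j\leq m$, two nodes $c_j$ and $c_j'$ are each joined to the three nodes $v_i$ of clause $j$. The node $c_j'$ is also joined to $w_0$ and $u_0$.

The degrees in $G$ are
\begin{equation*}
\begin{array}{llll}
w_0: & 2n+m+3, & u_0: & m+1,\\
w_i\ (1\leq i\leq n): & 5, & u_i\ (1\leq i\leq n): & 3,\\
w_i\ (i>n): & 3, & u_i\ (i>n): & 1,\\
v_i: & 2o_i+3, & v_i': & 3,\\
c_j: & 3, & c_j': & 5.
\end{array}
\end{equation*}
They are all odd, and $w_0$ alone has the largest. No node is joined to all the others, since $w_0$ is not joined to $c_1$.

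Our network $G^*$ is $G$ together with a hub $z$ joined to every node of $G$. It has $N=2p+1=O(n+m)$ nodes. For the coupling in Eq.~(\ref{norm}), balance means that nodes in the same cluster have the same \emph{fraction} of their neighbors in each cluster.

\textbf{L3.} \emph{The network $G^*$ has a PaS solution if and only if the instance is satisfiable.}

Suppose first that it is satisfiable. Give the sign $+1$ to $z$ and to every $u_i$, and $-1$ to every $w_i$. Give $v_i$ the sign $+1$ if variable $i$ is true and $-1$ otherwise, and give $c_j$ the sign $(-1)^j$. Each primed node gets the sign opposite to that of its partner. The signs in $G$ sum to zero, and so do those of the $c_j'$, since $m$ is even. From (a)--(c), the signs of the neighbors in $G$ of any node of $G$ sum to $-1$. After $z$ is included, every node of $G^*$ has half of its neighbors of each sign. The two sign classes form a PaS solution.

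Conversely, take any balanced partition of $G^*$. There are two cases.

In the first case, $\{z\}$ is a cluster. The input from $\{z\}$ is $1/k_i$, so nodes in the same cluster have equal degrees. They then have equal \emph{numbers} of neighbors in every cluster. We show that $K=N$. Call a node \emph{single} if it forms a cluster by itself. The neighbors of a single node form a union of clusters. In this case we use degrees and neighbors in $G$.

The node $w_0$ is single, by its degree. So is $w_{q-1}$, the only neighbor of $w_0$ that is adjacent to a node of degree one. Suppose that $w_i$ and $w_{i+1}$ are single, where $1\leq i<q$ and $w_q=w_0$. If $i>n$, the other neighbors of $w_i$ are $u_i$ and $w_{i-1}$. Their degrees differ, so both are single. If $i\leq n$, the other neighbors are $u_i$, $v_i$, $v_i'$ and $w_{i-1}$. Among these, only $u_i$ has degree three and is not adjacent to $w_0$, so it is single. Its neighbors $v_i$ and $v_i'$ have different degrees and are single. The remaining neighbor $w_{i-1}$ is then single too.

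By descending induction, only $u_0$ and the nodes $c_j,c_j'$ are left. These have pairwise different sets of neighbors among the nodes already shown to be single. Hence $K=N$.

This also shows that $G^*$ has no nontrivial automorphism. Every automorphism fixes $z$, the only node of degree $2p$, and the orbits of the automorphism group form a balanced partition.

In the second case, $z$ shares its cluster with a node $g$ of $G$. We use a divisibility argument, in the spirit of the coprime-degree rule of Ref.~\cite{ao}. The degree $k_g$ in $G^*$ is even and less than $2p$, so the odd prime $p$ does not divide it. If $g$ has $e_X$ neighbors in the cluster $X$, then
\begin{equation}
\frac{|X\setminus\{z\}|}{2p}=\frac{e_X}{k_g}.
\end{equation}
Thus $|X\setminus\{z\}|$ is a positive multiple of $p$ for every cluster. Either $K=1$, or there are exactly two clusters $S\ni z$ and $F$, each containing $p$ nodes of $G$. Assume the latter. Like $z$, every node of $S$ has half of its neighbors in $S$. Every node of $F$ has the same fraction $\beta$ of its neighbors in $S$, and $\beta>0$ because of $z$. We claim that $\beta=1/2$.

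The nodes $u_{n+1},u_{n+2},u_{n+3}$ have degree two in $G^*$. If one of them lies in $F$, then $\beta$ is $1/2$ or $1$. If all three lie in $S$, then $w_{n+1},w_{n+2},w_{n+3}$ lie in $F$, and the neighbors of $w_{n+2}$ give $\beta=1/2$. So it is enough to exclude $\beta=1$, which would mean that no edge lies within $F$. For $1\leq i\leq n$, the neighborhoods we need are
\begin{equation*}
\begin{array}{ll}
v_i': & z,\ w_0,\ w_i,\ u_i,\\
u_i: & z,\ w_i,\ v_i,\ v_i',\\
w_i: & z,\ u_i,\ v_i,\ v_i',\ w_{i-1},\ w_{i+1}.
\end{array}
\end{equation*}

Suppose that $\beta=1$ and $w_0\in F$. Then $v_i,v_i'\in S$. So $u_i$ has at least three of its four neighbors in $S$, which forces $u_i\in F$ and then $w_i\in S$. Now $w_1\in S$ has four of its six neighbors in $S$, namely $z,v_1,v_1',w_2$. This is a contradiction.

Suppose that $\beta=1$ and $w_0\in S$. If $v_i'\in S$, the adjacent nodes $w_i$ and $u_i$ must both lie in $F$, which is impossible. Hence $v_i'\in F$ and $w_i,u_i\in S$. As $u_i$ has only two neighbors in $S$, we get $v_i\in F$ for every $i$. Then $c_1$ lies in $S$ and has three of its four neighbors in $F$, again a contradiction.

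Therefore $\beta=1/2$, and every $c_j$ has exactly two of its four neighbors in $S$. One of them is $z$, so exactly one is a variable node. Declaring variable $i$ true when $v_i\in S$ satisfies the instance. This proves L3.

The construction takes polynomial time, and $N$ is linear in the number of vertices and edges of the graph to be colored. Three-colorability is NP-complete, and under ETH it has no algorithm subexponential in that number \cite{eth}. This proves R2. It also follows that, unless $\mathrm{P}=\mathrm{NP}$, no method lists all PaS solutions in time polynomial in $N$ and the number of solutions. Running such a method for the time allowed when there are no solutions would decide whether one exists.

In summary, all patterns of partial synchronization of an undirected network can be encoded, counted and optimized in time $2^{O(N)}$, although there may be $2^{\Theta(N\log N)}$ of them. Listing them takes time $2^{O(N)}$ plus a polynomial amount per pattern. Under ETH, time $2^{\Omega(N)}$ is needed even to learn whether one exists, and the hard networks have no symmetry at all. These are worst-case statements. The constant 20 is crude and the memory is exponential, so the algorithm as it stands is not a practical replacement for those of Refs.~\cite{nss,nss2}. We have not addressed the stability of the patterns. Reversibility enters only through L1, and we leave open whether general directed networks also admit a single-exponential algorithm.

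\end{document}
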